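# Bi-interpretability of SLₙ(𝒪) with ℤ without bounded generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myasnikov and Sohrabi proved that, for n ≥ 3 and 𝒪 the ring of integers of a number field, SLₙ(𝒪) is bi-interpretable with ℤ, and that the groups elementarily equivalent to it are the groups SLₙ(R) with R ≡ 𝒪. The known proofs rest on the Carter–Keller bounded generation theorem. We replace that theorem by Dirichlet's theorem on primes in progressions and the pigeonhole principle. The same proof covers GLₙ(𝒪) and Tₙ(𝒪) when 𝒪 has finitely many units. We also treat these two groups when there are infinitely many units, where two statements of the original preprint need correcting.

## 1. Introduction

Throughout, K is a number field of degree d, 𝒪 is its ring of integers, and n ≥ 3. We write Tₙ for the invertible upper triangular matrices and UTₙ for the unitriangular ones. Definitions and interpretations may use parameters. Two structures are *bi-interpretable* if each is interpretable in the other and each is definably isomorphic to the resulting copy of itself.

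**Theorem A** (Myasnikov–Sohrabi [MS]). *Let 𝐆 = SLₙ, or let 𝐆 = GLₙ or Tₙ and assume that 𝒪^× is finite. Put G = 𝐆(𝒪).*

1. *G is bi-interpretable with 𝒪 and with ℤ.*
2. *A group H satisfies H ≡ G if and only if H ≅ 𝐆(R) for a ring R ≡ 𝒪.*

Since G is finitely generated, it follows that G is prime and quasi-finitely axiomatizable [Ni, Theorem 7.14].

### Previous proofs

The difficulty is to define the entries of a matrix inside the abstract group. In [MS] this is done with the theorem of Carter and Keller [CK] that every element of SLₙ(𝒪) is a product of boundedly many elementary matrices. Their proof uses class field theory. A second proof, by Carter, Keller and Paige, is given in [Mo].

Segal and Tent [ST] extended bi-interpretability to Chevalley groups. For adjoint groups they recover an element from its conjugation action, using a theorem of Stepanov. For SLₙ(𝒪) they use bounded generation.

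Avni and Meiri [AM] treat centreless lattices and show that passing to a finite central extension is a question of word width. Bunina and Gvozdevsky [BG] show that bounded generation by commutators, suitable powers and a finite set suffices, assuming that 2 is invertible when n = 3. For arithmetic rings they verify this hypothesis by quoting bounded elementary generation.

### What is new

Sections 2–4 prove Theorem A without bounded elementary generation. Let m be the order of the centre. The proof has two steps.

- Conjugation by h determines the matrix of h up to a central scalar, so it determines the matrix of hᵐ exactly.
- Among any m+1 elements of SLₙ(𝒪), two differ by one m-th power and boundedly many elementary matrices. So naming at most m elements determines every matrix.

The first step combines ideas from [ST], [AM] and [BG], with row reduction in place of Stepanov's theorem. The new point is that the second step supplies everything else and has a ten-line proof. These sections use no class field theory, no compactness argument, and not even the fact that elementary matrices generate SLₙ(𝒪). They quote only three classical results.

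- **(D)** If a, b ∈ 𝒪 are coprime and b ≠ 0, then a + b𝒪 contains a generator of a maximal ideal. This is Dirichlet's theorem for ray classes [Ne, VII §13]. Here *coprime* means a𝒪 + b𝒪 = 𝒪.
- **(R)** ℤ is definable in 𝒪 (J. Robinson [Ro]). As in [MS], this is used only to pass from 𝒪 to ℤ.
- **(M)** Abelian subgroups of GL_N(ℤ) are finitely generated (Mal'cev; see [Se, Chapter 2]).

Two supplements cover the remaining main assertions of [MS]. Section 5 recovers the particular parameter lists given there. Section 6 treats GLₙ(𝒪) and Tₙ(𝒪) when 𝒪^× is infinite. Theorem numbers in [MS] refer to the arXiv preprint.

## 2. A pigeonhole substitute for bounded generation

Put t_ij(a) = 1 + a e_ij for i ≠ j, and t_ij = t_ij(1). Let E be the set of all t_ij(a), and Eᵏ the set of products of k of them. We embed SL₂(𝒪) in the upper left corner of SLₙ(𝒪).

The Chinese remainder theorem gives:

> (∗) If I is an ideal, a𝒪 + I = 𝒪 and q ≠ 0, then some element of a + I is coprime to q.

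Indeed, take an element that is a modulo I and is 1 modulo each prime ideal that contains q but not I.

The next two lemmas are classical, due essentially to Bass and Mennicke.

**Lemma 1.** *For some k depending only on n, every GLₙ(𝒪)-conjugate of an element of E lies in Eᵏ, and SLₙ(𝒪) = Eᵏ SL₂(𝒪) Eᵏ.*

*Proof.* Let u be a column of length l ≥ 3 whose entries generate 𝒪. At most 2l+1 row operations carry u to the last basis vector e_l, as follows. Make u₁ ≠ 0. By (∗), add multiples of the other entries to u₂ to make it coprime to u₁. Use u₁ and u₂ to make u_l = 1, and clear the other entries.

Apply this to the last column of a matrix in SLₙ(𝒪), clear the last row by column operations, and repeat. This proves the second claim.

A conjugate of t_ij(a) has the form 1 + uv, where u is such a column and v is a row with vu = 0. Choose x ∈ E^{2n+1} with xu = eₙ. Then x(1 + uv)x⁻¹ = 1 + eₙv′ with v′ₙ = 0, and this matrix lies in E^{n−1}. ∎

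Write g ∼ h when g ∈ Eᵏh with k *bounded*. This means that k depends only on n and on any exponent fixed in advance, and not on the matrices. By Lemma 1, we may reverse, chain, multiply and invert such relations a bounded number of times. Row and column operations both give such relations.

For coprime a, b, let ⟨a,b⟩ be any matrix in SL₂(𝒪) with first row (a,b). Two choices differ by a left factor t₂₁(x). Column operations give

$$\langle a,b\rangle\sim\langle a+xb,\,b\rangle\sim\langle a,\,b+xa\rangle,\qquad \langle 1,b\rangle\sim\langle a,1\rangle\sim 1. \tag{1}$$

**Lemma 2.** *If a is coprime to b and to c, then ⟨c,a⟩ ∼ ⟨a,c⟩ and ⟨a,b⟩⟨a,c⟩ ∼ ⟨a,bc⟩.*

*Proof.* Choose p, q, r, s with aq − bp = cs − ar = 1. Then

$$
\begin{pmatrix}a&b&0\\p&q&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&c&a\\0&r&s\end{pmatrix}
t_{13}(-b)=
\begin{pmatrix}a&bc&0\\p&qc&1\\0&r&s\end{pmatrix}.
$$

On the right, two operations on rows 2 and 3 turn the last column into e₃. Two column operations then clear the last row. The first row is unchanged, so the result is ⟨a,bc⟩.

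The second factor on the left is conjugate to ⟨c,a⟩ by a cyclic permutation matrix, which is a fixed product of elementary matrices. Hence ⟨a,b⟩⟨c,a⟩ ∼ ⟨a,bc⟩. Taking b = 1 gives the first claim, and the second follows. ∎

**Proposition 3.** *For every m ≥ 1 there are k and a set F ⊂ SLₙ(𝒪) with |F| ≤ m such that*

$$\mathrm{SL}_n(\mathcal O)=E^k\cdot F\cdot\{h^m: h\in \mathrm{SL}_2(\mathcal O)\}.$$

*Proof.* Take any g₀, …, g_m ∈ SLₙ(𝒪). By Lemma 1, gᵢ ∼ ⟨aᵢ,bᵢ⟩ for some aᵢ, bᵢ. By (1) and (∗), we may successively make bᵢ coprime to 2b₀⋯b_{i−1}. The bᵢ are then nonzero and pairwise coprime.

The Chinese remainder theorem and (D) give a prime element π with π ≡ aᵢ (mod bᵢ) for all i. Thus gᵢ ∼ ⟨π,bᵢ⟩.

The cyclic group (𝒪/π)^× has at most m classes modulo m-th powers. So bᵢ ≡ bⱼcᵐ (mod π) for some i ≠ j and some c. By (1) and Lemma 2,

$$g_i\sim g_j\,\langle\pi,c\rangle^m .$$

The same holds with i and j exchanged and c inverted modulo π.

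Let k be the resulting bound, which does not depend on the gᵢ. Call two matrices *close* if each lies in Eᵏg′hᵐ for some h ∈ SL₂(𝒪), where g′ is the other. We have shown that a set with no two distinct close elements has at most m elements. Take F to be a maximal such set. Every matrix is then close to an element of F. ∎

The device of moving several symbols to a common prime comes from the theory of Mennicke symbols [BMS, Mo].

## 3. Proof of Theorem A(1)

Put U_ij = t_ij(𝒪). Let D be the diagonal subgroup of GLₙ(𝒪), and let δᵢ(u) be the diagonal matrix with u in position i and 1 elsewhere. With [x,y] = xyx⁻¹y⁻¹, we have

$$[t_{ij}(a),t_{jk}(b)]=t_{ik}(ab)\qquad(i,j,k\text{ distinct}).\tag{2}$$

We begin with Mal'cev's interpretation of the ring, as in [MS].

**Lemma 4.** *Let G be SLₙ(𝒪), GLₙ(𝒪) or Tₙ(𝒪), with 𝒪 arbitrary. Identify a ∈ 𝒪 with t₁₃(a). Then the ring 𝒪 is definable in G, and so is the map a ↦ t_ij(a) whenever U_ij ⊂ G.*

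*Proof.* Suppose first that G is SLₙ(𝒪) or GLₙ(𝒪). A matrix x commutes with t_kl exactly when x_kk = x_ll and its k-th column and l-th row vanish off the diagonal. So the common centralizer C_ij of all t_il (l ≠ i) and all t_kj (k ≠ j) consists of the elements of G of the form λt_ij(a), with λ scalar. By (2), U_ik = {[x,t_jk] : x ∈ C_ij} is definable.

In Tₙ(𝒪), the common centralizer of the δ_k(−1) with k ≠ i, j is U_ij D. The commutators of δᵢ(−1) with its elements form t_ij(2𝒪). The group U_ij is a finite union of cosets of this subgroup, so it is definable.

In all cases, (2) with a = 1 or b = 1 gives definable bijections t_ij(a) ↦ t_ik(a) and t_jk(b) ↦ t_ik(b). These and their inverses connect all the U_ij contained in G. Addition on U₁₃ is the group law, and multiplication is given by [t₁₂(a),t₂₃(b)] = t₁₃(ab). ∎

For g ∈ G, let θ(g) be the matrix of g with entries in this definable copy of 𝒪. Call X ⊂ G *readable* if {(g,θ(g)) : g ∈ X} is definable.

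Each U_ij ⊂ G is readable by Lemma 4. A finite set is readable, by naming its elements and their entries. Finite unions of readable sets are readable. So are products, because θ(xy) = θ(x)θ(y) and matrix multiplication is definable. In particular, each Eᵏ is readable in SLₙ(𝒪) and in GLₙ(𝒪).

**Lemma 5.** *Let G be SLₙ(𝒪) or GLₙ(𝒪), with centre of finite order m. Then P = {hᵐ : h ∈ G} is readable.*

*Proof.* For h ∈ G and a matrix N ∈ 𝐆(𝒪) over the definable ring, consider the condition

$$\theta(h\,t_{ij}\,h^{-1})=N\,\theta(t_{ij})\,N^{-1}\quad\text{for all } i\ne j.\tag{3}$$

It is first-order, because all the elements h t_ij h⁻¹ lie in one readable set Eᵏ by Lemma 1. It holds for N = θ(h).

Conversely, (3) says that N⁻¹θ(h) commutes with every θ(t_ij). This matrix is therefore scalar, and so Nᵐ = θ(hᵐ). Thus the graph of θ on P is the set of pairs (hᵐ,Nᵐ) with (h,N) satisfying (3). ∎

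Now let G be as in Theorem A. In the first two cases below, apply Proposition 3 with m = |Z(G)|. We have

$$\mathrm{SL}_n(\mathcal O)=E^kFP,\qquad \mathrm{GL}_n(\mathcal O)=\delta_1(\mathcal O^\times)E^kFP,\qquad \mathrm T_n(\mathcal O)=D\prod_{i<j}U_{ij}.$$

Every factor is readable, so θ is definable on all of G.

The group G is defined in 𝒪 as a set of matrices, and 𝒪 is defined in G by Lemma 4. The isomorphisms onto the two resulting copies are θ and the polynomial map a ↦ t₁₃(a). Both are definable, so G and 𝒪 are bi-interpretable.

Finally, an integral basis interprets 𝒪 on ℤᵈ. By (R), both ℤ and the coordinates in this basis are definable in 𝒪. The induced map ℤ → ℤᵈ is linear, hence definable in ℤ. So 𝒪 and ℤ are bi-interpretable, and therefore so are G and ℤ. ∎

## 4. Proof of Theorem A(2)

**Lemma 6.** *Let G be as in Lemma 4. Let p be a finite tuple containing the parameters used there, and suppose G ⊨ ψ(p). If H ≡ G, then H contains a tuple q satisfying ψ for which the formulas of Lemma 4 define a ring R_q ≡ 𝒪.*

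*Proof.* Fix an integral basis 1 = β₁, …, β_d of 𝒪. Let σ be the sentence saying of a ring R that:

- R is an integral domain, 2 ≠ 0, and |R/2R| = 2ᵈ;
- some elements 1 = b₁, …, b_d of R have the same multiplication table as the βᵢ.

Then 𝒪 ⊨ σ. Suppose that R ⊨ σ and that R is additively finitely generated. Since 2 is neither zero nor a unit, R has characteristic 0. Its additive group is therefore ℤᵈ. The bᵢ give a homomorphism 𝒪 → R. It is injective, because every nonzero ideal of 𝒪 contains a nonzero integer. So R is an order of K containing 𝒪, and hence R ≅ 𝒪.

Let φ(q) say that ψ(q) holds and that the formulas of Lemma 4 define a ring R_q ⊨ σ whose additive group is a subgroup of the ambient group. Then G ⊨ φ(p). Since G embeds in GL_{nd}(ℤ), (M) shows that R_q ≅ 𝒪 for *every* q in G satisfying φ.

Thus G satisfies ∃q φ(q). For each sentence τ true in 𝒪, it also satisfies the sentence "for all q, φ(q) implies R_q ⊨ τ". All these sentences hold in H. ∎

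Apply the lemma with ψ(q) saying that the formula for θ defines an isomorphism from the group onto 𝐆(R_q). This gives H ≅ 𝐆(R) with R ≡ 𝒪.

Conversely, 𝐆(R) is defined in every ring R by the same parameter-free formulas. So R ≡ 𝒪 implies 𝐆(R) ≡ G. **This completes the proof of Theorem A.** ∎

## 5. Supplement: the choice of parameters

In [MS] the bi-interpretations with 𝒪 have the following parameters:

- the t_ij, for SLₙ;
- the t_ij and the δ₁(u), for GLₙ;
- the t_ij(β_l) and the δᵢ(u), for Tₙ.

For the bi-interpretation with ℤ one adds the t_ij(β_l).

Our proof uses only words in these, together with F and its entries. For example, the entry u of δ₁(u) is t₁₃(u) = δ₁(u)t₁₃δ₁(u)⁻¹. So it remains only to remove F.

This is immediate if one quotes the fact that E generates SLₙ(𝒪) [BMS], since then F ⊂ Eᵏ for some k. For 𝒪 = ℤ that fact is Euclid's algorithm. Here is a direct argument instead, a variant of one step of [CK]. It uses ray class fields and Chebotarev's theorem [Ne, VI–VII], which appear nowhere else in this paper.

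**Lemma 7.** *Proposition 3 holds with F = {1}.*

*Proof.* Assume m ≥ 2, and let g ∼ ⟨a,b⟩. Using (1), first make a coprime to m. Then use the Chinese remainder theorem to make b have valuation 1 at every prime 𝔭 dividing m.

By Eisenstein's criterion, L = K(b^{1/m}) has degree m and is totally ramified at each such 𝔭. In the ray class field K_b of modulus b𝒪, the ramification index of 𝔭 divides |𝒪/𝔭| − 1. So [L ∩ K_b : K] both divides m and is prime to m. Hence L ∩ K_b = K.

The Artin symbol of a𝒪 in Gal(K_b/K) therefore extends to an automorphism of a Galois closure of LK_b that fixes L. By Chebotarev's theorem, this automorphism is a Frobenius element over some unramified prime 𝔮 not dividing b.

Its restriction to K_b shows that 𝔮 = π𝒪 with π ≡ a (mod b). Since it fixes b^{1/m}, we have b ≡ cᵐ (mod π) for some c ∈ 𝒪. Thus g ∼ ⟨π,b⟩ ∼ ⟨π,c⟩ᵐ. ∎

## 6. Supplement: infinite centre

Now let 𝒪^× have rank r ≥ 1, and let w be the number of roots of unity in K.

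Theorems 3.12 and 4.5 of the preprint [MS] assert that the models of the theories of Tₙ(𝒪) and GLₙ(𝒪) are, respectively, deformations of Tₙ(R) with centre R^×, and the groups GLₙ(R). Both assertions fail as stated.

Indeed, by Theorem B(3) below, G × ℝ ≡ G for either group G. The group G × ℝ is uncountable and has countable commutator subgroup. Each of the proposed models has the same cardinality as its commutator subgroup, which contains t₁₃(R).

So the centre must be allowed to vary independently of R. Myasnikov and Sohrabi allow this in their later work over fields [MS2]. I have not seen the journal version of [MS] and claim no priority for the correction.

For R ≡ 𝒪, the torsion subgroup of R^× is the finite group {u : u^w = 1}. Put

$$\Lambda_R=\{u^w:u\in R^\times\}\equiv\mathbb Z^r,\qquad Q_R=\Lambda_R/\Lambda_R^{nw}\cong(\mathbb Z/nw)^r.$$

We also regard Λ_R as a group of scalar matrices. Let A be an abelian group.

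- For an epimorphism ρ: A → (R^×)^{n−1}, let Tₙ(R;A,ρ) = UTₙ(R) ⋊ A, where a ∈ A acts as conjugation by diag(ρ(a),1).
- For an epimorphism ε: A → Q_R, let GLₙ(R;A,ε) be the group of pairs (gΛ_R, a) ∈ (GLₙ(R)/Λ_R) × A such that ε(a) is the class of (det g)^w.

If ε₀: Λ_R → Q_R is the quotient map, then

$$\mathrm{GL}_n(R)\cong \mathrm{GL}_n(R;\Lambda_R,\varepsilon_0),\qquad g\mapsto\big(g\Lambda_R,(\det g)^w\big).\tag{4}$$

This holds because Λ_R is torsion-free and multiplying g by λ ∈ Λ_R multiplies (det g)^w by λ^{nw}.

**Theorem B.** *Suppose that 𝒪^× is infinite.*

1. *H ≡ Tₙ(𝒪) if and only if H ≅ Tₙ(R;A,ρ), where R ≡ 𝒪, ker ρ ≡ 𝒪^×, and ρ splits over the torsion subgroup of (R^×)^{n−1}.*
2. *H ≡ GLₙ(𝒪) if and only if H ≅ GLₙ(R;A,ε), where R ≡ 𝒪 and A ≡ ℤʳ.*
3. *If G is either group, then G ≺ G × V for every ℚ-vector space V, and G is not bi-interpretable with ℤ.*

The deformations in [MS, Theorem 3.17] are the case ker ρ ≅ R^× of (1). Part (3) contains [MS, Theorem 4.4].

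We use three standard facts.

- Finite products and disjoint unions preserve ≡ and ≺ [Ho].
- Elementarily equivalent structures have isomorphic ultrapowers (Keisler–Shelah; see [Ho]).
- An ℵ₁-saturated abelian group is a direct factor of any abelian group containing it as a pure subgroup [EF].

**Proof of (1).** In G = Tₙ(𝒪), the normal subgroup UTₙ(𝒪) is readable. Its abelian complement D is definable as the centralizer of the δᵢ(−1). The map ρ(x) = (x_ii/x_nn)_{i<n} on D is definable, since x t_in x⁻¹ = t_in(x_ii/x_nn).

The map ρ is onto, has kernel Z(G), describes the action of D, and splits over the finite torsion subgroup. All of this is first-order. Lemma 6 gives the required form for H, with ker ρ = Z(H) ≡ Z(G) ≅ 𝒪^×.

For the converse we follow [MS]. After passing to an ultrapower, we may assume that (R,A,ρ) is ℵ₁-saturated. The splitting over torsion makes ker ρ pure in A, so ker ρ is a direct factor. Hence H ≅ ker ρ × B(R), where B(R) = {g ∈ Tₙ(R) : g_nn = 1}. This group is elementarily equivalent to 𝒪^× × B(𝒪) ≅ Tₙ(𝒪). ∎

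For (2) we must define SLₙ(𝒪) inside GLₙ(𝒪), and Lemma 5 no longer applies. Only here do we need to eliminate the power in Proposition 3. We do so with the Cayley–Hamilton device of [CK, Mo].

**Lemma 8.** *SLₙ(𝒪) = EᵏF for some k and some finite set F.*

*Proof.* Let h ∈ SL₂(𝒪) have first row (a,b) and lower left entry c. We claim that if s ≥ 0 and aˢ ≡ 1 modulo b or modulo c, then h^{2s} ∼ 1, with a bound independent of s.

By transposition it suffices to treat b. By Cayley–Hamilton, hˢ = x + yh as 2×2 matrices, for some x, y ∈ 𝒪. Taking determinants gives x² ≡ 1 (mod y). Reducing modulo b gives x + ya ≡ aˢ ≡ 1. By (1) and Lemma 2,

$$h^s\sim\langle x+ya,\,y\rangle\langle x+ya,\,b\rangle\sim\langle x,y\rangle,\qquad h^{2s}\sim\langle x^2,y\rangle\sim1 .$$

This proves the claim.

Put ℓ = (4ᵈ−1)(9ᵈ−1). By Proposition 3 with m = 2ℓ, it suffices to show that h^{2ℓ} ∼ 1 for all h. As ℓ is fixed, we may first apply boundedly many elementary operations to h.

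Make b ≠ 0 and put s = |(𝒪/b)^×|. Keeping b fixed, make a coprime to 2s. Choose z ∈ ℤ that is 2 modulo the odd part of s and 3 modulo the 2-part of s. By (D), a row operation makes c a prime element with c ≡ z (mod s).

Put s′ = N_{K/ℚ}(c)² − 1. Then aˢ ≡ 1 (mod b) and a^{s′} ≡ 1 (mod c). Also s′ ≡ z^{2d} − 1 (mod s), so gcd(s,s′) divides ℓ. Write ℓ = is − js′ with i, j ≥ 0. The claim gives h^{2ℓ} = h^{2is}(h^{2js′})⁻¹ ∼ 1. ∎

**Proof of (2).** Let G = GLₙ(𝒪). Then Λ = Λ_𝒪 is the definable group Z(G)^w of w-th powers of central elements. By Lemma 8, SLₙ(𝒪) is readable in G.

The subgroup Λ·SLₙ(𝒪) has finite index, so G = ΛX for a readable set X. Hence the map α(g) = θ(g)Λ is definable. The subgroup M = {g : (det g)^w = 1} is a finite union of cosets of SLₙ(𝒪), so it is definable too.

Put A = G/M. The following first-order statements hold, the last by (4).

- A is abelian with no nw-torsion, and Z(G)^w maps isomorphically onto the subgroup of nw-th powers in A.
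- The map g ↦ (det α(g))^w induces an epimorphism ε: A → Q_𝒪.
- The map g ↦ (α(g), gM) is an isomorphism from G onto GLₙ(𝒪;A,ε).

By Lemma 6, any H ≡ G is isomorphic to some GLₙ(R;A′,ε′) with R ≡ 𝒪. The first statement gives A′ ≅ Z(H)^w ≡ ℤʳ.

Conversely, let H = GLₙ(R;A,ε) with R ≡ 𝒪 and A ≡ ℤʳ. Regard (R,A) as two unrelated sorts. After passing to ultrapowers, we may assume that (R,A) is an ℵ₁-saturated ultrapower of (𝒪,Λ), so that A = Λ_R.

Both ε and ε₀ have kernel A^{nw}, by counting. So they differ by an element of GL_r(ℤ/nw).

The natural map $A\to\varprojlim_k A/A^k\cong\widehat{\mathbb Z}^r$ is onto by saturation. Its kernel is divisible because A is torsion-free. So A is the product of $\widehat{\mathbb Z}^r$ and a divisible group. Since $\mathrm{GL}_r(\widehat{\mathbb Z})\to \mathrm{GL}_r(\mathbb Z/nw)$ is onto, an automorphism of A carries ε to ε₀. By (4), H ≅ GLₙ(R) ≡ G. ∎

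**Proof of (3).** Quantifier elimination for Presburger arithmetic gives ℤ ≺ ℤ ⊕ V. The group Tₙ(𝒪) ≅ 𝒪^× × B(𝒪) has a direct factor ℤ, so Tₙ(𝒪) ≺ Tₙ(𝒪) × V.

For GLₙ, (4) interprets G, with parameters, in the disjoint union of the ring 𝒪 and the group Λ. In the elementary extension (𝒪, Λ × V), the same formulas give G × V. So again G ≺ G × V.

The conjugacy class X of t₁₂ is infinite and definable, and it does not grow in G × V. Any two infinite sets interpretable in ℤ are in definable bijection. So if G were bi-interpretable with ℤ, there would be a definable bijection X → G. The same map would then send X onto G × V, which is impossible for V ≠ 0. ∎
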